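\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}

\begin{document}

\title{Compressible Navier--Stokes Flow\\ through Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a viscous gas enters and leaves a domain through the same boundary component, the continuity equation is characteristic along the edge of the inlet, and the usual theory of strong solutions does not apply. We prove that the three-dimensional barotropic Navier--Stokes equations with Dirichlet data are locally well posed for large data in this situation, under a convexity condition on the boundary velocity. The proof adapts the kinetic distance and the non-local to local estimate from the Boltzmann theory. In a strictly convex domain we construct global and steady flows near a uniform stream, at every Reynolds and Mach number, and prove their exponential stability. Their density is of class $C^{1/2}$. This exponent is optimal, and smooth compatible data can drive the density out of $W^{1,3}$.
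\end{abstract}

\tableofcontents

\section*{Introduction}

The density $\rho>0$ and the velocity $u$ of a viscous barotropic gas satisfy
\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho u)=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)-Lu+\nabla P(\rho)=0,
\end{equation}
where $L=\mu\Delta+(\nu-\mu)\nabla\dv$ with $\mu,\nu>0$, and $P\in C^2((0,\infty))$. The gas fills a bounded domain $\Omega\subset\mathbb R^3$ with $C^4$ boundary and outward normal $n$. We are given a field $U\in C^2([0,T_0]\times\bar\Omega)$ and a positive function $\rho_B\in C^1([0,T_0]\times\partial\Omega)$. The flux $g=U\cdot n$ divides $[0,T_0]\times\partial\Omega$ into
\[
\gamma_-=\{g<0\}\ (\textit{inflow}),\qquad
\gamma_+=\{g>0\}\ (\textit{outflow}),\qquad
\gamma_0=\{g=0\}\ (\textit{grazing}).
\]
The boundary and initial conditions are
\begin{equation}\label{BC}
u=U\ \text{ on }\partial\Omega,\qquad \rho=\rho_B\ \text{ on }\gamma_-,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
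\end{equation}

Weak solutions of \eqref{NS}--\eqref{BC} exist with no restriction on $\gamma_0$ \cite{CJN,FN}, and they agree with a sufficiently regular solution when there is one \cite{KN}. The transport equation by itself also has a general weak theory \cite{Boyer}. Strong solutions are a different matter. The existence theory of Valli and Zaj\k{a}czkowski \cite{VZ}, and its recent $L^p$--$L^q$ version \cite{Me}, keep $g$ away from zero on $\gamma_-$. The inlet is then a union of boundary components, so that even a flow through a ball is excluded. For ideal fluids, points where inflow turns into outflow are singled out as a difficulty in \cite{NS}.

For \eqref{NS}, such points have been studied in the steady case. Kweon and Kellogg \cite{KK} treat plane flows near a constant one, with large viscosity and with density in $W^{1,p}$, $2<p<3$. Plotnikov, Ruban and Soko\l owski \cite{PRS} treat three-dimensional flows in fractional Sobolev spaces, at small Reynolds and Mach numbers. Mucha and Piasecki \cite{MP} treat plane flows with slip conditions and a linear pressure law. To our knowledge, well-posedness of the three-dimensional evolution problem has been open whenever the inlet has an edge. The obstruction is that the standard theory needs $\rho\in W^{1,p}$ with $p>3$, and the edge allows only $p<3$.

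We solve this problem under a convexity condition. Let $\D=\partial_t+(U-gn)\cdot\nabla_{\partial\Omega}$ be the material derivative along the boundary. We assume that, for some $\kappa\in[0,1)$ and $c_0,C_0>0$,
\begin{equation}\label{convex}
\D g\ \ge\ c_0\,|g|^\kappa\mathbf 1_{\{g<0\}}-C_0|g|\qquad\text{on }[0,T_0]\times\partial\Omega .
\end{equation}
This is a condition on the data alone. It holds with $\kappa=0$ if $\D g>0$ on $\gamma_0$, which is the time-dependent form of the condition used in \cite{PRS}. For constant $U\neq0$, the value of $\D g$ on $\gamma_0$ is the second fundamental form of $\partial\Omega$ in the direction $U$, so every strictly convex domain is admissible. Condition \eqref{convex} also holds on components where $g\equiv0$, such as obstacles, and on components where $g$ has no zero. With $\kappa=1-1/m$ it allows an inlet which fades to order $m$ into a wall lying downstream. We do not treat grazing points with $\D g<0$, where jumps of the density are expected as in \cite{Kim}, or inlets at whose edge $U$ vanishes.

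Our main tool comes from the work of Guo, Kim, Tonon and Trescases \cite{GKTT} on the Boltzmann equation in convex domains, which builds on \cite{Guo95,Guo10}. They measure derivatives with a distance to the grazing set that is almost constant along characteristics. A non-local operator does not respect this distance, but they recover it by integrating in time.

Fix a small $r>0$. Let $d\in C^3(\bar\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ where the latter is less than $2r$. Let $\pi$ be the nearest point projection onto $\partial\Omega$. Let $\chi$ be a smooth cutoff which equals $1$ within distance $r$ of $\partial\Omega$ and is supported within distance less than $2r$.

\begin{definition}[Kinetic distance]
For $(t,x)\in[0,T_0]\times\bar\Omega$ set
\[
H(t,x)=-\chi(x)\,g(t,\pi(x)),\qquad \alpha=d+H_+^{\,2-\kappa},\qquad
\theta=\frac{1-\kappa}{2-\kappa}\in\Big(0,\frac12\Big].
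\]
\end{definition}

Thus $\alpha^{1-\theta}=|g|$ on $\gamma_-$. Write $Q_T=(0,T)\times\Omega$. A field $u\in C([0,T];C^1(\bar\Omega))$ is called \emph{admissible} if $u=U$ on $\partial\Omega$. Its trajectories are the solutions of $\dot X=u(s,X)$.

\begin{lemma}[Velocity lemma]\label{velocity}
Let $u$ be admissible with $\sup_t\|u\|_{C^1}\le\Lambda$. Along any trajectory in $\bar\Omega$,
\begin{equation}\label{dH}
|\dot d-H|\le Cd,\qquad \dot H\le-c_0H^\kappa\mathbf 1_{\{H>0\}}+C(|H|+d),
\end{equation}
and
\begin{equation}\label{vel}
\alpha(t,X(t))\le Ce^{C(t-s)}\alpha(s,X(s))\qquad\text{for }s\le t.
\end{equation}
The constant depends only on $\Omega$, $\Lambda$, $\|U\|_{C^2}$ and the constants in \eqref{convex}.
\end{lemma}

\begin{proof}
At distance at least $r$ from $\partial\Omega$ the function $d$ is bounded below, and \eqref{dH} is trivial. Closer to the boundary, $\dot d=-u\cdot n(\pi(X))=H+O(d)$. The function $\partial_tH+U\cdot\nabla H$ is Lipschitz and equals $-\D g$ on $\partial\Omega$, and $u-U=O(d)$. Hence $\dot H=-\D g(s,\pi(X))+O(d)$, and \eqref{convex} gives \eqref{dH}.

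The function $\tilde\alpha=c_0d+H_+^{2-\kappa}/(2-\kappa)$ is comparable with $\alpha$. By \eqref{dH},
\[
\dot{\tilde\alpha}\le c_0H+Cd-c_0H_++CH_+^{1-\kappa}(|H|+d)\le C\tilde\alpha .
\]
Gronwall's inequality gives \eqref{vel}.
\end{proof}

\medskip
\noindent{\large\textbf{1. Large Data}}
\medskip

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let $\X(t)$ be the space of $\sigma\in C(\bar\Omega)\cap W^{1,1}(\Omega)$ for which
\[
\|\sigma\|_{\X(t)}=\|\sigma\|_\infty+\inf\big\{A+\|h\|_6:\ A\ge0,\ |\nabla\sigma|\le A\,\alpha(t,\cdot)^{\theta-1}+h\big\}
\]
is finite. It contains $W^{1,6}(\Omega)$ and embeds in $C^\theta(\bar\Omega)$. Let $\Z q\in H_0^1(\Omega)$ be the solution of $L\Z q=\nabla q$. Finally set
\[
\mathcal Y=\{v\in W^{5/3,6}(\Omega):v|_{\partial\Omega}=0\},\qquad
\mathcal W(0,T)=L^6(0,T;W^{2,6}\cap W^{1,6}_0)\cap W^{1,6}(0,T;L^6).
\]

\begin{definition}\label{solution}
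A \emph{regular solution} on $[0,T]$ is a pair $(\rho,u)\in C(\bar Q_T)$, with $\rho>0$, which satisfies \eqref{NS} in distributions and \eqref{BC} pointwise, and for which
\[
\sup_{0\le t\le T}\|\log\rho(t)\|_{\X(t)}<\infty,\qquad v:=u-U-\Z P(\rho)\in\mathcal W(0,T).
\]
\end{definition}

By Section \ref{prelim}, such a solution has $\rho\in L^\infty(0,T;C^\theta(\bar\Omega))$, $u\in C([0,T];C^1(\bar\Omega))$ and $\partial_tu\in L^6(Q_T)$.

\begin{theorem}\label{local}
Assume \eqref{convex}. Suppose that
\begin{equation}\label{data}
\log\rho_0\in\X(0),\qquad \rho_0=\rho_B(0)\ \text{ where }g(0,\cdot)<0,\qquad v_0:=u_0-U(0)-\Z P(\rho_0)\in\mathcal Y .
\end{equation}
Then there is a regular solution on some interval $[0,T]$. One can take $T=\min\{T_0,T'\}$, where $T'>0$ depends only on $\Omega,\mu,\nu,P$, the constants in \eqref{convex}, and an upper bound for
\[
\|U\|_{C^2}+\|\log\rho_B\|_{C^1}+\|\log\rho_0\|_{\X(0)}+\|v_0\|_{\mathcal Y}.
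\]
On any interval on which it exists, a regular solution is unique among all solutions with
\begin{equation}\label{class}
0<\rho\in C(\bar Q_T)\cap W^{1,1}(Q_T),\qquad u\in C(\bar Q_T)\cap H^1(Q_T),\qquad \dv u\in L^1(0,T;L^\infty).
\end{equation}
\end{theorem}

Condition \eqref{data} holds for every positive $\rho_0\in W^{1,6}$ and every $u_0\in W^{5/3,6}$ which match the boundary data. It is also satisfied by the solution at later times, so the theorem can be iterated. Neither smallness nor monotonicity of $P$ is required.

We explain the proof. On $\gamma_-$ the continuity equation expresses $\partial_n\rho$ as a bounded quantity divided by $g$. The Velocity lemma carries this singularity into the domain as $\alpha^{\theta-1}$. The density is therefore H\"older continuous, which is enough to make $u$ Lipschitz.

The difficulty is the source $\dv u$. We subtract $\Z P$ from the velocity, as in \cite{SWZ}, and use the effective viscous flux \cite{Hoff} in the form
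\begin{equation}\label{flux}
\nu\dv u=P+\Phi+\nu\dv(U+v),\qquad \Phi=\nu\dv\Z P-P .
\end{equation}
The function $\Phi$ depends non-locally on $P$. It is harmonic, which yields the bound $d^{\theta-1}$ for its gradient. This bound is singular on all of $\gamma_-$, and is much worse than $\alpha^{\theta-1}$. Lemma \ref{nonlocal} below repairs the loss. For uniqueness, Hardy's inequality replaces the missing bound $\nabla\rho\in L^3$.

\medskip
\noindent{\large\textbf{2. Flows near a Uniform Stream}}
\medskip

Here $\Omega$ is strictly convex:
\begin{equation}\label{xi}
\Omega=\{\xi<0\},\qquad \xi\in C^4(\mathbb R^3),\qquad \nabla^2\xi\ge c_\xi I\ \text{ on }\bar\Omega,\quad c_\xi>0 .
\end{equation}
Fix a vector $\bar u\ne0$. For $U=\bar u$ we have $\D g\ge c(|\bar u|^2-g^2)$. Hence \eqref{convex} holds with $\kappa=0$ and uniform constants whenever $\|U-\bar u\|_{C^2}$ is small. In this setting we take $\kappa=0$ and $\theta=1/2$.

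\begin{theorem}\label{global}
Assume \eqref{xi}, and let $\mu,\nu,\bar\rho>0$, $P'(\bar\rho)>0$ and $\bar u\ne0$. There are $\delta_0,c,C>0$ with the following properties. Let the boundary data be given for all $t\ge0$, let \eqref{data} hold, and suppose that
\[
\delta:=\|U-\bar u\|_{C^2}+\|\rho_B-\bar\rho\|_{C^1}+\|\log(\rho_0/\bar\rho)\|_{\X(0)}+\|v_0\|_{\mathcal Y}\le\delta_0 .
\]

(1) The regular solution is global, and $\|\log(\rho(t)/\bar\rho)\|_{\X(t)}+\|v(t)\|_{\mathcal Y}\le C\delta$ for all $t\ge 0$.

(2) Two such solutions with the same boundary data satisfy
\[
\|\rho_1(t)-\rho_2(t)\|_{C^{1/4}}+\|u_1(t)-u_2(t)\|_{C^1}\le Ce^{-ct}.
\]

(3) If $U$ and $\rho_B$ do not depend on $t$, there is a steady regular solution to which all these solutions converge, in the norms and at the rate of (2).
\end{theorem}

The viscosities and the speed $|\bar u|$ are arbitrary, so the stream may be supersonic. Near a uniform stream, part (3) gives three-dimensional steady flows without the restrictions on the Reynolds and Mach numbers made in \cite{KK,PRS}.

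\medskip
\noindent{\large\textbf{3. Dynamical Non-local to Local Estimates}}
\medskip

The next lemma is the counterpart of Lemma 2 of \cite{GKTT}.

\begin{lemma}\label{nonlocal}
Let $u$ be admissible with $\sup_t\|u\|_{C^1}\le\Lambda$. Let $X$ be a trajectory which lies in $\Omega$ for $s_0<s\le t$, and put $x=X(t)$.

(1) If $t-s_0\le T_1$, then, with $C$ depending on $\Lambda$ and $T_1$,
\begin{equation}\label{nl1}
\int_{s_0}^td(X(s))^{\theta-1}\,ds\le C(t-s_0)^\theta\,\alpha(t,x)^{\theta-1}.
\end{equation}

(2) Assume \eqref{xi}, and let $\|U-\bar u\|_{C^2}+\sup_t\|u-\bar u\|_{C^1}$ be sufficiently small. Then $t-s_0<T_*$ for a constant $T_*=T_*(\Omega,\bar u)$, and
\begin{equation}\label{nl2}
\int_{s_0}^td(X(s))^{-3/4}\,ds\le C\alpha(t,x)^{-1/2}.
\end{equation}
\end{lemma}

Estimate \eqref{nl1} restores the weight with a small factor, and this closes the local theory. Estimate \eqref{nl2} gains a power. Because of this gain, the $C^{1/2}$ norm of the density is controlled by its $C^{1/4}$ norm, and then by the energy. This is why Theorem \ref{global} needs no large viscosity.

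\medskip
\noindent{\large\textbf{4. Non-existence of $W^{1,3}$ Densities}}
\medskip

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{global}, take $U=u_0=\bar u$ and $\rho_0=\bar\rho$. There are smooth functions $\rho_B$, equal to $\bar\rho$ for $t\le1$ and arbitrarily close to $\bar\rho$ in $C^1$, for which the global solution satisfies
\[
\rho(t)\notin W^{1,3}(\Omega),\qquad \rho(t)\notin C^\beta(\bar\Omega)\qquad\text{for all }t\ge2,\ \beta>\tfrac12 .
\]
\end{theorem}

These data are compatible to all orders. By the uniqueness part of Theorem \ref{local}, they have no solution on $[0,2]$ in the class \eqref{class} with $\rho(2)\in W^{1,3}$. So the usual class of strong solutions has to be abandoned when the inlet has an edge.

\section{Preliminary}\label{prelim}

We use three classical facts about the Lam\'e operator.

\smallskip
\noindent(a) For $0<\beta<1$ we have $\|\Z q\|_{C^{1,\beta}}\le C\|q\|_{C^\beta}$. Also $\|\Z q\|_{H^1}\le C\|q\|_2$, and $\Z$ annihilates constants. See \cite{ADN,GM}.

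\smallskip
\noindent(b) For $1<p<\infty$, the operator $L:W^{2,p}\cap W^{1,p}_0\to L^p$ is an isomorphism \cite{ADN}.

\smallskip
\noindent(c) Let $\varrho\in C^\theta(\bar\Omega)$ be positive, $G\in L^6(Q_T)$ and $v_0\in\mathcal Y$. The problem $\varrho\,\partial_tv-Lv=G$, $v(0)=v_0$, has a unique solution $v\in\mathcal W(0,T)\subset C([0,T];\mathcal Y)$, and
\begin{equation}\label{MR}
\|v\|_{\mathcal W(0,T)}+\sup_t\|v(t)\|_{\mathcal Y}\le C\big(\|G\|_{L^6(Q_T)}+\|v_0\|_{\mathcal Y}\big).
\end{equation}
The constant is uniform for bounded $T$ and bounded $\|\log\varrho\|_{C^\theta}$. See \cite{So,DHP}.

\smallskip
By a Neumann series, (c) remains true if $\varrho(x)$ is replaced by a function $\rho(t,x)$ for which $\|\rho-\varrho\|_{L^\infty(Q_T)}$ is small enough. Since $\mathcal Y\subset C^{1,1/6}(\bar\Omega)$, interpolation and the Arzel\`a--Ascoli theorem show that sets on which the left side of \eqref{MR} is bounded are precompact in $C([0,T];C^1(\bar\Omega))$.

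\begin{lemma}\label{space}
Fix $1<p_0<1/(1-\theta)$. For $\sigma\in\X(t)$ and $w\in H_0^1(\Omega)$,
\[
\|\sigma\|_{C^\theta}+\|\nabla\sigma\|_{p_0}\le C\|\sigma\|_{\X(t)},\qquad
\|w\cdot\nabla\sigma\|_2\le C\|\sigma\|_{\X(t)}\|\nabla w\|_2 ,
\]
with $C$ independent of $t$.
\end{lemma}

\begin{proof}
Since $\alpha\ge d$, we have $|\nabla\sigma|\le Ad^{\theta-1}+h$. This gives the $L^{p_0}$ bound. For every ball $B$ of radius $\ell\le1$ it also gives
\[
\int_{\Omega\cap B}|\nabla\sigma|\le C(A\ell^{2+\theta}+\|h\|_6\ell^{5/2}),
\]
so Morrey's theorem yields the H\"older bound. Finally,
\[
\|w\cdot\nabla\sigma\|_2\le CA\|w/d\|_2+\|h\|_6\|w\|_3,
\]
and we apply the inequalities of Hardy and Sobolev.
\end{proof}

\begin{lemma}\label{lame}
(1) If $q\in C^\beta(\bar\Omega)$, $0<\beta<1$, then $\Phi=\nu\dv\Z q-q$ satisfies $|\nabla\Phi|\le C\|q\|_{C^\beta}d^{\beta-1}$.

(2) Let $u$ be admissible, and let $0<\rho\in C(\bar Q_T)\cap W^{1,1}(Q_T)$ solve the continuity equation. Let $q=P(\rho)-k$ with $k$ constant. Then, with all $L^\infty$ norms taken over $Q_T$,
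\[
\|\partial_t\Z q\|_{L^\infty(0,T;L^6)}\le C\big(\|qu\|_{L^\infty}+\|(q-\rho P'(\rho))\dv u\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
(1) The divergence of $L\Z q=\nabla q$ is $\Delta\Phi=0$. By (a), $\|\Phi\|_{C^\beta}\le C\|q\|_{C^\beta}$. Apply the gradient estimate for harmonic functions to $\Phi-\Phi(x)$ in the largest ball in $\Omega$ centered at $x$.

(2) We have $\partial_tq+\dv(qu)=(q-\rho P')\dv u$. For smooth $\psi(x)$ this gives
\[
\frac{d}{dt}\int_\Omega q\psi=\int_\Omega qu\cdot\nabla\psi-\int_{\partial\Omega}q\,(u\cdot n)\psi+\int_\Omega(q-\rho P')\psi\dv u .
\]
By the trace theorem and density, the time-integrated identity holds for $\psi\in W^{1,6/5}$. Its right side is at most $|t-t'|\,\|\psi\|_{W^{1,6/5}}$ times the asserted bound. For $\varphi\in W^{2,6/5}\cap W_0^{1,6/5}$ we have $\int\Z q\cdot L\varphi=-\int q\dv\varphi$. Take $\psi=\dv\varphi$. By (b), $L\varphi$ ranges over $L^{6/5}$, and duality gives the Lipschitz bound for $\Z q$ in $L^6$.
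\end{proof}

With $z=\Z P(\rho)$ and $u=U+z+v$, the momentum equation takes the form
\begin{equation}\label{veq}
\rho\,\partial_tv-Lv=G,\qquad G=LU-\rho\,(\partial_tz+\partial_tU+u\cdot\nabla u).
\end{equation}

\section{Dynamical Non-local to Local Estimate}

\begin{proof}[\textbf{Proof of (1) of Lemma \ref{nonlocal}}]
We claim that
\begin{equation}\label{lower}
d(X(s))\ge c\,(s-s_0)\,\alpha(t,x)\qquad\text{for }s_0<s\le t .
\end{equation}
Integrating the power $\theta-1$ of this inequality gives \eqref{nl1}.

Let $y=H/d$ along the trajectory. By \eqref{dH},
\[
\dot y=\frac{\dot H}{d}-y\frac{\dot d}{d}\le-y^2+C_1(|y|+1).
\]
For $s_1>s_0$, the function $Y(s)=(s-s_1)^{-1}+C_1+1$ satisfies $\dot Y>-Y^2+C_1(Y+1)$ for $s>s_1$, and it tends to $+\infty$ as $s\downarrow s_1$. Hence $y<Y$ on $(s_1,t]$. Letting $s_1\downarrow s_0$ we find
\begin{equation}\label{riccati}
y(s)\le\frac1{s-s_0}+C,\qquad\text{and so}\qquad \frac{\dot d}{d}\le\frac1{s-s_0}+C .
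\end{equation}
The first inequality, at $s=t$, gives $H_+(t,x)\le Cd(x)/(t-s_0)$. The second, integrated over $[s,t]$, gives $d(x)/(t-s_0)\le Cd(X(s))/(s-s_0)$. Since $\alpha\le C(d+H_+)$ and $t-s_0\le T_1$, we obtain \eqref{lower}.
\end{proof}

\begin{proof}[\textbf{Proof of (2) of Lemma \ref{nonlocal}}]
We have $\bar u\cdot\dot X\ge|\bar u|^2/2$, which bounds $t-s_0$. Put $K=-U\cdot\nabla\xi$ along the trajectory. By \eqref{xi} and the smallness assumption,
\[
\dot K=-(\partial_tU+u\cdot\nabla U)\cdot\nabla\xi-U\cdot\nabla^2\xi\,u\le-c .
\]
Since $|u-U|\le Cd$ and $d$ is comparable with $|\xi|$, we can write $\frac{d}{ds}|\xi|=K+b(s)|\xi|$ with $|b|\le C$. Let
\[
J(s)=\exp\Big(-\int_{s_0}^sb\Big),\qquad \tau(s)=\int_{s_0}^sJ .
\]
The factor $J$ lies between two positive constants. The nonnegative function $J|\xi|$ has first derivative $K$ with respect to $\tau$, and second derivative $\dot K/J\le-c$. It is therefore at least $\frac c2\,\tau\,(\tau(t)-\tau)$. This means that
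\begin{equation}\label{chord}
d(X(s))\ge c\,(s-s_0)(t-s).
\end{equation}
Use \eqref{lower} for the factor $d^{-1/2}$ and \eqref{chord} for the factor $d^{-1/4}$. Then
\[
d(X(s))^{-3/4}\le C\alpha(t,x)^{-1/2}(s-s_0)^{-3/4}(t-s)^{-1/4}.
\]
The integral of the last two factors over $(s_0,t)$ is an absolute constant.
\end{proof}

\section{The In-flow Problem}

The function $\sigma=\log\rho$ solves a problem of the form
\begin{equation}\label{transport}
\partial_t\sigma+u\cdot\nabla\sigma=f,\qquad \sigma|_{\gamma_-}=\sigma_B,\qquad\sigma|_{t=0}=\sigma_0 .
\end{equation}

\begin{proposition}\label{inflow}
Let $u$ be admissible on $[0,T]$, with $T\le T_1$ and $\sup_t\|u\|_{C^1}\le\Lambda$. Let $\sigma_B\in C^1$ and $\sigma_0\in\X(0)$, with $\sigma_0=\sigma_B(0)$ where $g(0,\cdot)<0$. Let $f\in C(\bar Q_T)$ satisfy
\begin{equation}\label{source}
|\nabla f|\le Ad^{\theta-1}+h,\qquad h\in L^6(Q_T).
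\end{equation}
Then \eqref{transport} has exactly one solution in $C(\bar Q_T)\cap W^{1,1}(Q_T)$, and
\begin{equation}\label{Xest}
\|\sigma(t)\|_{\X(t)}\le C\Big(\|\sigma_0\|_{\X(0)}+\|\sigma_B\|_{C^1}+\|f\|_{L^\infty}+T^\theta A+T^{5/6}\|h\|_{L^6(Q_T)}\Big),
\end{equation}
where $C$ depends on $\Lambda$ and $T_1$. Moreover:

(1) For some $\gamma=\gamma(\theta)>0$, the norm of $\sigma$ in $C^\gamma([0,T];C^{\theta/2}(\bar\Omega))$ obeys the same bound.

(2) If no trajectory stays in $\Omega$ throughout $[0,t]$, the term with $\sigma_0$ can be omitted from \eqref{Xest}.

(3) In the setting of Lemma \ref{nonlocal}(2), one may replace $d^{\theta-1}$ by $d^{-3/4}$ in \eqref{source} and $T^\theta A$ by $A$ in \eqref{Xest}.
\end{proposition}

\begin{proof}
If $\zeta$ is the difference of two solutions, then $\frac{d}{dt}\int\zeta^2\le\int\zeta^2\dv u$, because $\zeta=0$ on $\gamma_-$. This proves uniqueness.

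\smallskip
\noindent\textit{Step 1. The entry time.} Extend $u$ to $\mathbb R\times\mathbb R^3$ so that $u$ and $\nabla u$ are continuous and bounded by $C\Lambda$. Its flow $X(s)=X(s;t,x)$ is $C^1$ in all variables, and $\nabla X$ and its inverse are bounded for $|t-s|\le T_1$. For $0<t\le T$ and $x\in\Omega$ put
\[
\tb=\inf\{s\in[0,t]:X(s')\in\Omega\text{ for all }s'\in(s,t]\},\qquad \xb=X(\tb).
\]
Suppose that $\xb\in\partial\Omega$. By \eqref{vel}, $\alpha(\tb,\xb)\ge c\,\alpha(t,x)>0$. Hence
\begin{equation}\label{transversal}
-g(\tb,\xb)\ge c\,\alpha(t,x)^{1-\theta}>0 .
\end{equation}
The trajectory thus crosses the boundary transversally, at an inflow point. By the implicit function theorem, $\tb$ is locally either zero, a positive $C^1$ function, or the positive part of a $C^1$ function. In particular $\tb$ and $\xb$ are locally Lipschitz. Where $\tb>0$ we have $\nabla\tb=-(\nabla X)^{\mathsf T}n/g$, evaluated at $(\tb,\xb)$. Therefore, almost everywhere,
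\begin{equation}\label{dtb}
|\nabla\tb|+|\nabla\xb|\le C\alpha(t,x)^{\theta-1}.
\end{equation}

\smallskip
\noindent\textit{Step 2. The gradient formula.} Let $S\in C^1(\bar Q_T)$ extend $\sigma_B$, with comparable norm. Let $D_t=\{x\in\Omega:\xb\in\Omega\}$. This is the open set of points whose trajectory stays in $\Omega$ throughout $[0,t]$. Define
\begin{equation}\label{formula}
\sigma(t,x)=S(\tb,\xb)+\mathbf 1_{D_t}(x)\,\big(\sigma_0-S(0)\big)(X(0))+\int_{\tb}^tf(s,X(s))\,ds .
\end{equation}
The first term is locally Lipschitz.

Consider the second term. At a point of $\Omega\cap\partial D_t$, transversality forces $\tb=0$ and $g(0,\xb)<0$, so that $(\sigma_0-S(0))(\xb)=0$. The second term is therefore continuous in $\Omega$, vanishes outside $D_t$, and belongs to $W^{1,1}(D_t)$. Such a function belongs to $W^{1,1}_{\rm loc}(\Omega)$, and its gradient vanishes outside $D_t$. To see this, compose it with $y\mapsto\operatorname{sgn}(y)(|y|-\varepsilon)_+$ and let $\varepsilon\to0$.

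For smooth $f$, the gradient of the third term is
\[
-f(\tb,\xb)\nabla\tb+\int_{\tb}^t(\nabla X(s))^{\mathsf T}\nabla f(s,X(s))\,ds .
\]
The formula extends to our $f$ by approximation, uniformly and in $L^1(0,T;W^{1,1})$. Together with \eqref{dtb}, these facts give
\begin{equation}\label{pointwise}
|\nabla\sigma(t,x)|\le C\mathbf 1_{D_t}|\nabla\sigma_0|(X(0))+C\big(\|\sigma_B\|_{C^1}+\|f\|_{L^\infty}\big)\alpha(t,x)^{\theta-1}+C\int_{\tb}^t|\nabla f|(s,X(s))\,ds .
\end{equation}

\smallskip
\noindent\textit{Step 3. The estimate.} Write $|\nabla\sigma_0|\le A_0\alpha(0,\cdot)^{\theta-1}+h_0$. On $D_t$, \eqref{vel} gives
\[
\alpha(0,X(0))^{\theta-1}\le C\alpha(t,x)^{\theta-1}.
\]
By \eqref{nl1}, the term $Ad^{\theta-1}$ in \eqref{source} contributes at most $CT^\theta A\,\alpha(t,x)^{\theta-1}$. Extend $h_0$ and $h$ by zero. A change of variables and Minkowski's inequality give
\[
\Big\|h_0(X(0))+\int_0^th(s,X(s))\,ds\Big\|_6\le C\|h_0\|_6+CT^{5/6}\|h\|_{L^6(Q_T)} .
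\]
The bound for $\|\sigma(t)\|_\infty$ is immediate from \eqref{formula}. By Lemma \ref{space}, $\sigma(t)$ extends to $\bar\Omega$, and \eqref{Xest} follows. Statement (2) is the case $D_t=\emptyset$. For (3), use \eqref{nl2} in place of \eqref{nl1}.

\smallskip
\noindent\textit{Step 4. The equation.} By construction, the derivative of $\sigma$ along each trajectory in $\Omega$ is $f$. Since $\nabla\sigma\in L^\infty(0,T;L^1)$, the chain rule in the flow coordinates gives $\partial_t\sigma=f-u\cdot\nabla\sigma\in L^\infty(0,T;L^1)$. Interpolating between $L^1$ and $C^\theta$ gives (1), and in particular $\sigma\in C(\bar Q_T)$. The initial and boundary values are obtained by following the trajectories which start at $t=0$ or on $\gamma_-$.
\end{proof}

\section{Local Well-posedness}

\begin{proof}[\textbf{Proof of existence in Theorem \ref{local}}]
We shall choose $\Lambda$, then $R$, then $T\le\min\{1,T_0\}$. Constants $C_\Lambda$ may depend on $\Lambda$ and on the quantities listed in the theorem, but not on $R$ or $T$. Let $\mathcal K$ be the set of admissible fields on $[0,T]$ such that
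\[
\sup_t\|u\|_{C^1}\le\Lambda,\qquad |\nabla\dv u|\le Rd^{\theta-1}+h\quad\text{for some $h$ with }\|h\|_{L^6(Q_T)}\le R .
\]
This set is convex, and it contains $U$ if $\Lambda$ and $R$ are large. It is closed in $C([0,T];C^1(\bar\Omega))$, because the last inequality passes to weak limits in $L^{p_0}(Q_T)$.

\smallskip
\noindent\textit{Step 1. The map.} Let $u\in\mathcal K$, and require $T^\theta R\le1$. Solve \eqref{transport} with $f=-\dv u$, $\sigma_B=\log\rho_B$ and $\sigma_0=\log\rho_0$. Put $\rho=e^\sigma$ and $z=\Z P(\rho)$. Proposition \ref{inflow}, Lemma \ref{lame}(2) and (a) give
\begin{gather*}
\|\sigma(t)\|_{\X(t)}+\|z(t)\|_{C^{1,\theta}}+\|\partial_tz(t)\|_6\le C_\Lambda,\\
\|\rho(t)-\rho(t')\|_\infty+\|z(t)-z(t')\|_{C^1}\le C_\Lambda|t-t'|^\gamma .
\end{gather*}
The function $G$ in \eqref{veq} therefore satisfies $\|G\|_{L^6(Q_T)}\le C_\Lambda T^{1/6}$. If $T$ is small in terms of $\Lambda$, this norm is at most $1$, and $\rho$ is close enough to $\rho_0$ for (c) to apply. So \eqref{veq} has a unique solution with $v(0)=v_0$, and
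\[
\|v\|_{\mathcal W(0,T)}+\sup_t\|v(t)\|_{\mathcal Y}\le C_* ,
\]
where $C_*$ does not depend on $\Lambda$. Define $\mathcal Tu=U+z+v$.

\smallskip
\noindent\textit{Step 2. Invariance.} If $T$ is small in terms of $\Lambda$, then
\[
\|\mathcal Tu(t)\|_{C^1}\le\|U\|_{C^1}+\|\Z P(\rho_0)\|_{C^1}+1+CC_* .
\]
We take $\Lambda$ to be a bound for the right side in terms of the data. Identity \eqref{flux} holds for $\mathcal Tu$. By Lemma \ref{lame}(1) and the bound for $\sigma$,
\[
|\nabla\dv\mathcal Tu|\le C_\Lambda d^{\theta-1}+h,\qquad\|h\|_{L^6(Q_T)}\le C_\Lambda .
\]
Choose $R\ge C_\Lambda$, and then $T$ satisfying the finitely many restrictions above. Then $\mathcal T\mathcal K\subset\mathcal K$.

\smallskip
\noindent\textit{Step 3. The fixed point.} The bounds of Step 1 show that $\mathcal T\mathcal K$ is precompact in $C([0,T];C^1(\bar\Omega))$. To check continuity, let $u_k\to u$ in $\mathcal K$. Along a subsequence, $\sigma_k$ converges in $C([0,T];C^{\theta/4})$ and weakly in $W^{1,p_0}(Q_T)$. The limit solves \eqref{transport} for $u$, so it equals $\sigma$. Hence $z_k\to z$ in $C([0,T];C^1)$ and $\partial_tz_k\rightharpoonup\partial_tz$ in $L^6(Q_T)$. Every weak limit of $v_k$ in $\mathcal W(0,T)$ then solves \eqref{veq} with initial value $v_0$, and so equals $v$. Thus $\mathcal Tu_k\to\mathcal Tu$. Schauder's theorem gives a fixed point, which is a regular solution.
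\end{proof}

\begin{proof}[\textbf{Proof of uniqueness in Theorem \ref{local}}]
Let $(\rho_1,u_1)$ be a solution in the class \eqref{class}, and let $(\rho_2,u_2)$ be a regular solution with the same boundary data. Put
\[
\sigma_i=\log\rho_i,\quad P_i=P(\rho_i),\quad \zeta=\sigma_1-\sigma_2,\quad w=u_1-u_2,\quad \dot u_2=\partial_tu_2+u_2\cdot\nabla u_2 .
\]
Then $w=0$ on $\partial\Omega$, $\zeta=0$ on $\gamma_-$, $\dot u_2\in L^6(Q_T)$, and
\begin{align*}
\partial_t\zeta+u_1\cdot\nabla\zeta&=-\dv w-w\cdot\nabla\sigma_2,\\
\rho_1(\partial_tw+u_1\cdot\nabla w)-Lw+\nabla(P_1-P_2)&=-(\rho_1-\rho_2)\dot u_2-\rho_1w\cdot\nabla u_2 .
\end{align*}
For a positive $\varphi\in C^1(\bar\Omega)$ let
\[
E=\frac12\int_\Omega\big(\rho_1|w|^2+\varphi\zeta^2\big).
\]
Multiply the two equations by $\varphi\zeta$ and $w$, and integrate. This is legitimate because $\zeta$ and $\rho_1$ are continuous functions in $W^{1,1}(Q_T)$, while $u_1$ and $w$ are continuous functions in $H^1(Q_T)$. The only boundary term is $-\frac12\int_{\partial\Omega}g\varphi\zeta^2\le0$. With $\mu_*=\min\{\mu,\nu\}$ we obtain
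\begin{equation}\label{energy}
\begin{split}
E'+\mu_*\|\nabla w\|_2^2\le{}&\frac12\int\zeta^2\dv(\varphi u_1)+\int(P_1-P_2-\varphi\zeta)\dv w-\int\varphi\zeta\,w\cdot\nabla\sigma_2\\
&-\int(\rho_1-\rho_2)\dot u_2\cdot w-\int\rho_1(w\cdot\nabla u_2)\cdot w .
\end{split}
\end{equation}
Take $\varphi=1$. By Lemma \ref{space} and Sobolev's inequality, the three middle terms on the right are at most $C(1+\|\dot u_2\|_6)\|\zeta\|_2\|\nabla w\|_2$. Hence
\[
E'\le C\big(1+\|\dv u_1\|_\infty+\|\dot u_2\|_6^2\big)E .
\]
The coefficient is integrable in time, so $E(0)=0$ implies $E\equiv0$.
\end{proof}

\section{Stability of the Uniform Stream}

\begin{proof}[\textbf{Proof of Theorem \ref{global}}]
Put $\bar\sigma=\log\bar\rho$ and $a=\bar\rho P'(\bar\rho)>0$. In \eqref{flux} we subtract $P(\bar\rho)$ from $P$, which does not change $z$. For a regular solution on $[0,T]$ define
\[
M=\sup_{t\le T}\big(\|\sigma-\bar\sigma\|_{\X(t)}+\|v\|_{\mathcal Y}\big),\qquad
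m=\sup_{t\le T}\big(\|\sigma-\bar\sigma\|_{C^{1/4}}+\|v\|_{C^1}\big).
\]
The quantity $M$ is finite, and $m$ depends continuously on $T$. In Steps 1--3 we assume that $m+\delta\le\varepsilon$, where $\varepsilon$ is small. All constants are independent of $T$.

\smallskip
\noindent\textit{Step 1. The velocity.} By (a), Lemma \ref{lame} and \eqref{veq},
\begin{equation}\label{low}
\|u-\bar u\|_{C^1}+\|\partial_tz\|_6+\|G\|_6\le C(m+\delta),\qquad |\nabla\Phi|\le Cm\,d^{-3/4}.
\end{equation}
In particular Lemma \ref{nonlocal}(2) applies. Fix $t\le T$ and put $t_0=\max\{0,t-T_*\}$.

If $t\le T_*+1$, apply (c) with $\varrho=\bar\rho$ to \eqref{veq} on $[0,t]$. Otherwise apply it to $\psi v$ on $[t_0-1,t]$, where $\psi$ is a cutoff in time which vanishes at $t_0-1$ and equals $1$ on $[t_0,t]$. The additional source $\rho\psi'v$ is $O(m)$. In both cases
\begin{equation}\label{window}
\|v\|_{\mathcal W(t_0,t)}+\|v(t)\|_{\mathcal Y}\le C(m+\delta).
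\end{equation}

\smallskip
\noindent\textit{Step 2. The density.} By \eqref{flux},
\[
\Big(\partial_s+u\cdot\nabla+\frac a\nu\Big)(\sigma-\bar\sigma)=f,\qquad
\nu f=\big[a(\sigma-\bar\sigma)-P(\rho)+P(\bar\rho)\big]-\Phi-\nu\dv(U+v).
\]
The gradient of the bracket is $(a-\rho P'(\rho))\nabla\sigma$, which is at most $C\varepsilon|\nabla\sigma|$ in size. Since $\alpha^{-1/2}\le Cd^{-3/4}$, estimates \eqref{low} and \eqref{window} give, on $[t_0,t]$,
\[
|f|\le C(m+\delta),\qquad |\nabla f|\le C(\varepsilon M+m+\delta)\,d^{-3/4}+h,\qquad \|h\|_{L^6((t_0,t)\times\Omega)}\le C(\varepsilon M+m+\delta).
\]
Apply Proposition \ref{inflow}(3) to $e^{a(s-t_0)/\nu}(\sigma-\bar\sigma)$ on $[t_0,t]$. If $t_0=0$, the initial term is at most $\delta$. If $t_0>0$, it is absent by Proposition \ref{inflow}(2). Together with \eqref{window} this yields $M\le C(\varepsilon M+m+\delta)$. For small $\varepsilon$ we conclude that
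\begin{equation}\label{gain}
M\le C(m+\delta).
\end{equation}

\smallskip
\noindent\textit{Step 3. The energy.} Let $(\rho_i,u_i)$, $i=1,2$, be two solutions with the same boundary data, both satisfying $m+\delta\le\varepsilon$. By \eqref{gain}, $\|\sigma_2-\bar\sigma\|_{\X(t)}\le C\varepsilon$. In \eqref{energy} take
\[
\varphi=a+\eta e^{-\bar u\cdot x},\qquad 0<\eta<1 .
\]
Then $\dv(\varphi u_1)\le-c\eta+C\varepsilon$ and $|P_1-P_2-\varphi\zeta|\le C(\eta+\varepsilon)|\zeta|$. By Lemma \ref{space} and Poincar\'e's inequality,
\[
E'+\mu_*\|\nabla w\|_2^2+c\eta\|\zeta\|_2^2\le C\big(\eta+\varepsilon+\|\dot u_2\|_6\big)\|\zeta\|_2\|\nabla w\|_2+C\varepsilon\big(\|\zeta\|_2^2+\|\nabla w\|_2^2\big).
\]
Use Young's inequality. Fix $\eta$ so that the resulting term $C\eta^2\|\zeta\|_2^2$ is absorbed on the left, and then take $\varepsilon$ small. We get
\[
E'\le-\big(c-C\|\dot u_2\|_6^2\big)E .
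\]
By \eqref{low} and \eqref{window}, the integral of $\|\dot u_2\|_6^2$ over any interval of length at most one is at most $C\varepsilon^2$. Hence
\begin{equation}\label{decay}
E(t)\le Ce^{-ct}E(0).
\end{equation}

Next we compare one solution with $(\bar\rho,U)$. That is, we take $\zeta=\sigma-\bar\sigma$ and $w=u-U$. These satisfy
\begin{align*}
\partial_t\zeta+u\cdot\nabla\zeta&=-\dv w-\dv U,\\
\rho(\partial_tw+u\cdot\nabla w)-Lw+\nabla\big(P(\rho)-P(\bar\rho)\big)&=LU-\rho(\partial_tU+u\cdot\nabla U).
\end{align*}
Let $\delta_1=\|U-\bar u\|_{C^2}+\|\rho_B-\bar\rho\|_{L^\infty}\le\delta$. The terms containing $U$ on the right are $O(\delta_1)$, and the boundary term on $\gamma_-$ is $O(\delta_1^2)$. The same weight $\varphi$ now gives $E'\le-cE+C\delta_1^2$. Since $v=w-z$ and $\|z\|_2\le C\|\zeta\|_2$, we obtain
\[
\sup_{t\le T}\big(\|\sigma-\bar\sigma\|_2+\|v\|_2\big)\le C\big(E(0)^{1/2}+\delta_1\big).
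\]
The embeddings $C^{1/2}\subset C^{1/4}$ and $\mathcal Y\subset C^1$ are compact. By Ehrling's lemma, for every $\lambda>0$,
\begin{equation}\label{ehrling}
m\le\lambda M+C_\lambda\big(E(0)^{1/2}+\delta_1\big).
\end{equation}
We have $E(0)^{1/2}\le C\delta$. Taking $\lambda$ small in \eqref{ehrling} and using \eqref{gain}, we arrive at
\begin{equation}\label{closed}
m+M\le C\delta .
\end{equation}

\smallskip
\noindent\textit{Step 4. Conclusion.} Let $\delta_0$ be much smaller than $\varepsilon$. At $T=0$ we have $m\le C\delta$. By \eqref{closed} and the continuity of $m$, the assumption $m+\delta\le\varepsilon$ persists as long as the regular solution exists. The bound on $M$ lets us apply Theorem \ref{local} repeatedly with a fixed time step. This proves (1).

By (1) and (a), the solutions are bounded in $C^{1/2}\times C^{1,1/6}$. Interpolation with \eqref{decay} proves (2).

For (3), note that $(\rho,u)(\cdot+\tau)$ solves the same boundary value problem for every $\tau>0$. By \eqref{closed} it satisfies the assumption of Step 3, if $\delta_0$ is small enough. So (2) holds for the solution and its translate, uniformly in $\tau$. Hence $(\rho,u)(t)$ converges exponentially in $C^{1/4}\times C^1$ to a limit $(\rho_\infty,u_\infty)$. By (2), the limit does not depend on the initial data.

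Integrating the conservative form of \eqref{NS} over $[t,t+1]$ and letting $t\to\infty$ shows that the limit is a steady solution, and it satisfies the boundary conditions. The bound in $\X$ passes to weak limits in $W^{1,p_0}$. Finally, $v_\infty=u_\infty-U-\Z P(\rho_\infty)$ solves
\[
Lv_\infty=\rho_\infty u_\infty\cdot\nabla u_\infty-LU\in L^\infty ,
\]
so $v_\infty\in W^{2,6}$ by (b). The limit is therefore a regular solution.
\end{proof}

\section*{Appendix. Non-existence of $W^{1,3}$ Densities}

We first show that better regularity forces an extra condition on the grazing set.

\begin{proposition}\label{obstruction}
Let $(\rho,u)$ be a regular solution. Let $(t_1,x_1)\in\gamma_0$ with $t_1>0$. Suppose that, at this point,
\begin{equation}\label{extra}
\nabla_{\partial\Omega}g\ne0\qquad\text{and}\qquad \D\rho_B+\rho_B\dv u\ne0 .
\end{equation}
Then $\rho(t_1)\notin W^{1,3}(\Omega)$, and $\rho(t_1)\notin C^\beta(\bar\Omega)$ for $\beta>1/2$.
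\end{proposition}

\begin{proof}
Let $y\in\partial\Omega$ be close to $x_1$, with $\eta=-g(t_1,y)>0$. Put $x=y-\ell n(y)$ with $\ell=\varepsilon_0\eta^2$, where $\varepsilon_0$ is a small fixed number. Follow the trajectory backward from $(t_1,x)$.

Since $|\dot H|\le C$, we have $\eta/2\le H\le2\eta$ for a time $c\eta$, as long as the trajectory is in $\bar\Omega$. By \eqref{dH}, during this time $d\le\ell$ and $\eta/4\le\dot d\le4\eta$. If $4\varepsilon_0<c$, the trajectory therefore reaches $\gamma_-$ at a time $\tb$ with
\[
\varepsilon_0\eta/4\le t_1-\tb\le4\varepsilon_0\eta .
\]
Let $S(t,x)=\log\rho_B(t,\pi(x))$. The function $\sigma-S$ vanishes on $\gamma_-$, and its derivative along the trajectory is $-\dv u-(\partial_t+u\cdot\nabla)S$. This expression is continuous. At $(t_1,x_1)$ it equals $-(\D\rho_B+\rho_B\dv u)/\rho_B\ne0$. Since $S(t_1,x)=\sigma(t_1,y)$, we conclude that
\[
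|\sigma(t_1,x)-\sigma(t_1,y)|\ge c\eta= c'|x-y|^{1/2}
\]
for all such $y$ near $x_1$. This excludes every H\"older exponent above $1/2$.

By H\"older's inequality, for almost every such $y$,
\[
\int_0^{\ell}|\nabla\sigma(t_1,y-\ell'n(y))|^3\,d\ell'\ge\frac{(c\eta)^3}{\ell^2}\ge\frac{c}{|g(t_1,y)|}.
\]
Since $\nabla_{\partial\Omega}g\ne0$, the right side is not integrable over the inflow side of any neighborhood of $x_1$. Hence $\nabla\sigma(t_1)\notin L^3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Choose $x_1\in\partial\Omega$ with $\bar u\cdot n(x_1)=0$. There $\bar u\cdot\nabla_{\partial\Omega}g=\D g>0$, so the first condition in \eqref{extra} holds. Let $\psi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. For small $\varepsilon>0$ and $k\ge1$ set
\[
\rho_B(t,x)=\bar\rho+\frac{\varepsilon}{k}\,\psi(t)\sin\big(k\,\bar u\cdot(x-x_1)\big).
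\]
Then $\delta\le C\varepsilon$, $\delta_1\le\varepsilon/k$ and $E(0)=0$, and Theorem \ref{global} applies. Since $U$ is constant, \eqref{ehrling} and \eqref{closed} give
\[
\sup_t\|\dv u\|_\infty\le Cm\le C\lambda\varepsilon+C_\lambda\varepsilon/k .
\]
At $(t,x_1)$ with $t\ge2$ we have $\rho_B=\bar\rho$ and $\D\rho_B=\varepsilon|\bar u|^2$. Choose $\lambda$ small and then $k$ large. Then
\[
\D\rho_B+\rho_B\dv u\ge\varepsilon|\bar u|^2/2
\]
at all these points, and Proposition \ref{obstruction} completes the proof.
\end{proof}

\end{document}
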